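\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\HH}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathbb A}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathfrak D}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title[Timoshenko beams with memory]
{A short proof of the stability criterion for Timoshenko beams with memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Conti, Dell'Oro and Pata characterized the memory kernels for which a
Timoshenko system with equal wave speeds is exponentially stable.
We give a short proof of their theorem, which needs neither boundary
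trace estimates nor negative Sobolev norms.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
The displacement $\varphi$ and the rotation angle $\psi$ of a Timoshenko
beam of length $\ell$, whose bending moment depends on the past, obey
\begin{equation}
\label{model}
\begin{cases}
\rho_1\varphi_{tt}-\kappa(\varphi_x+\psi)_x=0,\\[1mm]
\displaystyle
\rho_2\psi_{tt}-b\psi_{xx}+\int_0^\infty\mu(s)\psi_{xx}(t-s)\dd s
+\kappa(\varphi_x+\psi)=0.
\end{cases}
\end{equation}
Both unknowns vanish at $x=0$ and $x=\ell$. The constants
$\rho_1,\rho_2,\kappa,b$ are positive, and the two wave speeds coincide:
\begin{equation}
\label{speeds}
\frac{\rho_1}{\kappa}=\frac{\rho_2}{b}.
\end{equation}
The kernel $\mu:[0,\infty)\to[0,\infty)$ is nonincreasing and absolutely
continuous, with
$$
m:=\int_0^\infty\mu(s)\dd s>0,\qquad a:=b-m>0.
$$

Once the history of $\psi$ is added to the state, as proposed by
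Dafermos~\cite{DAF}, the solutions of \eqref{model} form a contraction
semigroup $S(t)$ on a Hilbert space $\HH$. It is called exponentially
stable if there are $K\geq1$ and $\omega>0$ for which
\begin{equation}
\label{decay}
\|S(t)z\|_\HH\leq K\e^{-\omega t}\|z\|_\HH,\qquad t\geq0,\ z\in\HH.
\end{equation}
Our purpose is to give a simpler proof of the following theorem of
Conti, Dell'Oro and Pata~\cite{CDP}.

\begin{theorem}
\label{main}
Exponential stability of $S(t)$ is equivalent to the existence of
$C\geq1$ and $\delta>0$ such that
\begin{equation}
\label{kernel}
\mu(t+s)\leq C\e^{-\delta t}\mu(s),\qquad t\geq0,\ s>0.
\end{equation}
\end{theorem}

Condition \eqref{kernel} is due to Chepyzhov and Pata~\cite{CP}. Its
necessity is the easy half of the theorem, and in Section~\ref{nec} we
follow the known argument. The simplification concerns sufficiency, which
is proved in Section~\ref{suf} after a comparison with earlier work.
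There, one inequality shows that the bending strain is small, and two
applications of the product rule transfer the smallness to the shear force.
Apart from textbook facts, the only result we use without proof is the
Gearhart--Pr\"uss theorem.

\section{Functional Setting and Notation}

\noindent
All spaces are complex; complexification does not affect \eqref{decay}.
Lebesgue and Sobolev spaces refer to $(0,\ell)$, and
$\la\cdot,\cdot\ra$ and $\|\cdot\|$ are the inner product and norm of $L^2$.
Histories belong to the space $\M=L^2_\mu(0,\infty;H_0^1)$, with
$$
\|\eta\|_\M^2=\int_0^\infty\mu(s)\|\eta_x(s)\|^2\dd s.
$$
They are thus functions on $(0,s_\infty)$, where
$s_\infty=\sup\{s:\mu(s)>0\}\leq\infty$. Note that $\mu(s)\to0$ as
$s\to s_\infty$, and that
\begin{equation}
\label{mean}
\Big\|\int_0^\infty\mu(s)\eta_x(s)\dd s\Big\|\leq\sqrt m\,\|\eta\|_\M.
\end{equation}
A function $w\in H_0^1$ is also regarded as a constant history, of norm
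$\sqrt m\,\|w_x\|$.

Let $\Sigma(t)$ be the right-translation semigroup on $\M$, so that
$[\Sigma(t)\eta](s)$ equals $\eta(s-t)$ for $s>t$ and $0$ otherwise.
Its generator is
$$
T\eta=-\eta_s,\qquad \D(T)=\{\eta\in\M:\ \eta_s\in\M,\ \eta(0)=0\}.
$$
The next two facts are well known (see \cite{CP} and \cite{GP},
respectively). We include the proofs to keep the paper self-contained.

\begin{lemma}
\label{shift}
Condition \eqref{kernel} holds if and only if
$\|\Sigma(t)\|_{\mathcal L(\M)}^2\leq C\e^{-\delta t}$ for all $t\geq0$.
\end{lemma}

\begin{proof}
Since
$$
\|\Sigma(t)\eta\|_\M^2=\int_0^\infty\mu(t+s)\|\eta_x(s)\|^2\dd s,
$$
condition \eqref{kernel} implies the bound. Conversely, apply the bound to
$\eta=\mathbf 1_{(s,s+h)}w$ with $\|w_x\|=1$, divide by $h$, and let
$h\to0$.
\end{proof}

\begin{lemma}
\label{parts}
For $\eta\in\D(T)$, the quantity
$\Gamma(\eta)=\int_0^\infty-\mu'(s)\|\eta_x(s)\|^2\dd s$ satisfies
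$$
0\leq\Gamma(\eta)\leq-2\re\la T\eta,\eta\ra_\M,\qquad
\Big\|\int_0^\infty\mu(s)(T\eta)_x(s)\dd s\Big\|^2\leq\mu(0)\Gamma(\eta).
$$
\end{lemma}

\begin{proof}
For $R<s_\infty$ we have $\eta\in H^1(0,R;H^1_0)$, and integration by parts
gives
\begin{align*}
2\re\int_0^R\mu\la\eta_{xs},\eta_x\ra\dd s
&=\mu(R)\|\eta_x(R)\|^2+\int_0^R(-\mu')\|\eta_x\|^2\dd s,\\
\int_0^R\mu\,\eta_{xs}\dd s
&=\mu(R)\eta_x(R)+\int_0^R(-\mu')\,\eta_x\dd s.
\end{align*}
Let $R\to s_\infty$. The first identity proves the first claim. It also
shows that $\mu(R)\|\eta_x(R)\|^2$ is bounded, whence
$\mu(R)\eta_x(R)\to0$. The second claim then follows from the second
identity and the Cauchy--Schwarz inequality.
\end{proof}

\section{The Contraction Semigroup}

\noindent
The state of the beam is $z=(\varphi,u,\psi,v,\eta)$, where $u=\varphi_t$,
$v=\psi_t$ and, formally, $\eta^t(s)=\psi(t)-\psi(t-s)$. To each state we
attach its shear force and its bending moment,
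$$
N=\kappa(\varphi_x+\psi),\qquad
B=a\psi_x+\int_0^\infty\mu(s)\eta_x(s)\dd s.
$$
The space $\HH=H_0^1\times L^2\times H_0^1\times L^2\times\M$ carries the
energy norm
$$
\|z\|_\HH^2=\kappa^{-1}\|N\|^2+\rho_1\|u\|^2+a\|\psi_x\|^2
+\rho_2\|v\|^2+\|\eta\|_\M^2,
$$
which is equivalent to the product norm. System \eqref{model} becomes
$z_t=\A z$, with
\begin{gather*}
\A z=\big(u,\ \rho_1^{-1}N_x,\ v,\ \rho_2^{-1}(B_x-N),\ T\eta+v\big),\\
\D(\A)=\{z\in\HH:\ u,v\in H_0^1,\ N,B\in H^1,\ \eta\in\D(T)\}.
\end{gather*}
(In \cite{CDP}, regularity is asked of the two summands of $B$ separately.
Only that of their sum is needed.)
Integrating by parts in $x$ and using Lemma~\ref{parts}, we find
\begin{equation}
\label{diss}
\re\la\A z,z\ra_\HH=\re\la T\eta,\eta\ra_\M\leq-\tfrac12\Gamma(\eta),
\qquad z\in\D(\A).
\end{equation}
As in \cite{CDP,MRFS}, $S(t)$ is the contraction semigroup generated by
$\A$.\footnote{By \eqref{diss} and the Lumer--Phillips theorem, generation
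amounts to solving $z-\A z=(f_1,\dots,f_5)\in\HH$. Put $u=\varphi-f_1$,
$v=\psi-f_3$ and $\eta=(1-\e^{-s})\psi+(1-T)^{-1}(f_5-f_3)$. The two
remaining equations form a coercive problem for
$(\varphi,\psi)\in H_0^1\times H_0^1$, which the Lax--Milgram lemma solves.}
Duhamel's formula for $\eta_t=T\eta+\psi_t$ gives
\begin{equation}
\label{rep}
\eta^t(s)=\eta^0(s-t)+\psi(t)-\psi(0),\qquad s>t,
\end{equation}
for initial data in $\D(\A)$, and by density for all initial data in $\HH$.

\section{Theorem \ref{main} (Necessity)}
\label{nec}

\noindent
The idea, taken from \cite{CP,CDP}, is that $\Sigma(t)$ can be read off from
the motion of a beam that starts at rest.

\subsection*{Proof of Theorem \ref{main} (Necessity)}
Assume \eqref{decay}, and let $z=(0,0,0,0,\eta^0)$ with $\eta^0\in\M$.
By \eqref{rep}, we have
$\Sigma(t)\eta^0=\mathbf 1_{(t,\infty)}\,(\eta^t-\psi(t))$. Therefore
$$
\|\Sigma(t)\eta^0\|_\M^2
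\leq\big(\|\eta^t\|_\M+\sqrt m\,\|\psi_x(t)\|\big)^2
\leq\Big(1+\frac ma\Big)\|S(t)z\|_\HH^2
\leq\frac{bK^2}{a}\,\e^{-2\omega t}\|\eta^0\|_\M^2.
$$
Lemma~\ref{shift} gives \eqref{kernel} with $C=bK^2/a$ and
$\delta=2\omega$.
\qed

\section{Theorem \ref{main} (Sufficiency)}
\label{suf}

\noindent
Mu\~noz Rivera and Fern\'andez Sare~\cite{MRFS} obtained exponential
stability under assumptions that include $\mu'+\delta\mu\leq0$. For the
full class \eqref{kernel}, the only proof we know is that of \cite{CDP}.
We keep its starting point, a contradiction argument in the frequency
domain, and replace its two main parts.

The first part deals with the fact that $\Gamma(\eta)$ does not control
$\|\eta\|_\M$ when $\mu$ has flat zones. In \cite[Lemmas 5--10]{CDP} this
takes an auxiliary history space, an $H^{-1}$ bound, a convolution estimate
and two multiplier arguments, one of them involving the inverse Laplacian.
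Here it takes the resolvent of $T$ and the single inequality \eqref{key}.
The factor $1-\e^{-\ii\lambda s}$ and the use of the Riemann--Lebesgue lemma
come from \cite{CDP}, which draws on \cite{PAT}. The same factor is used in
\cite{GAG} to control the strain in a wave equation with localized memory,
when $\mu'+\delta\mu\leq0$.

The second part is the estimate of the shear force. The multiplier that
exploits \eqref{speeds} produces boundary terms, which are controlled in
\cite[Lemma 11]{CDP}, following \cite{MRFS}, by further multipliers.
We use a pointwise version of the equal-speed identity, so that no boundary
term appears, and then observe that $N$ is bounded in $L^\infty$. That bound
is the classical sidewise energy estimate for a string. Passing from interior
to global estimates is also the strategy of \cite{AJMM1,AJMM2} for
thermoelastic beams, where cut-off functions are combined with an
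observability inequality. See \cite{DJP} for an account of that method, and
for a model with memory in which the boundary terms are estimated instead.

We shall use the Gearhart--Pr\"uss theorem \cite{PRU} in the following form
(see \cite{GNP}).

\begin{theorem}
\label{GPthm}
A contraction semigroup with generator $\A$ on a complex Hilbert space $\HH$
is exponentially stable if, for some $\varepsilon>0$,
$$
\|\ii\lambda z-\A z\|_\HH\geq\varepsilon\|z\|_\HH,
\qquad\lambda\in\R,\ z\in\D(\A).
$$
\end{theorem}

\subsection*{Proof of Theorem \ref{main} (Sufficiency)}
Assume \eqref{kernel}. If $S(t)$ is not exponentially stable,
Theorem~\ref{GPthm} provides $\lambda_n\in\R$ and $z_n\in\D(\A)$ with
$$
\|z_n\|_\HH=1,\qquad\|\ii\lambda_nz_n-\A z_n\|_\HH\to0.
$$
We drop the index $n$, and write $f\approx g$ when $f-g\to0$; the two sides
need not be bounded. Thus
\begin{alignat}{3}
\label{disp}
\ii\lambda\varphi&\approx u,&\qquad
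\ii\lambda\psi&\approx v&\qquad&\text{in }H_0^1,\\
\label{motion}
N_x&\approx\ii\lambda\rho_1u,&
B_x&\approx\ii\lambda\rho_2v+N&&\text{in }L^2,\\
\label{hist}
&&\ii\lambda\eta&\approx T\eta+v&&\text{in }\M.
\end{alignat}
The sequences $\varphi,\psi$ are bounded in $H_0^1$, and $u,v,N,B$ are
bounded in $L^2$. By \eqref{diss},
\begin{equation}
\label{gamma}
\Gamma(\eta)\leq2\re\la\ii\lambda z-\A z,z\ra_\HH\to0.
\end{equation}
Testing the two relations \eqref{motion} with $\varphi$ and $\psi$,
respectively, and using \eqref{disp}, we get
\begin{equation}
\label{balance}
\rho_1\|u\|^2\approx\la N,\varphi_x\ra,\qquad
\rho_2\|v\|^2\approx\la B,\psi_x\ra+\la N,\psi\ra.
\end{equation}
We now show, in three steps, that $z\to0$.

\begin{lemma}
\label{history}
The remainder $r(s)=\eta(s)-(1-\e^{-\ii\lambda s})\psi$ tends to $0$ in $\M$.
\end{lemma}

\begin{proof}
The function $(1-\e^{-\ii\lambda s})\psi$ belongs to $\D(T)$, and
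$\ii\lambda-T$ maps it to $\ii\lambda\psi$. Hence
$(\ii\lambda-T)r\approx v-\ii\lambda\psi\to0$ in $\M$, by \eqref{hist} and
\eqref{disp}. By Lemma~\ref{shift}, the operator $\ii\lambda-T$ has the
inverse $\int_0^\infty\e^{-\ii\lambda t}\Sigma(t)\dd t$, whose norm is at
most $2\sqrt C/\delta$.
\end{proof}

\begin{lemma}
\label{bending}
We have $\eta\to0$ in $\M$ and $\psi_x,B,v\to0$ in $L^2$.
\end{lemma}

\begin{proof}
Suppose that $\lambda\to0$ along a subsequence. Along it, $u,v\to0$ by
\eqref{disp}, and $\eta\to0$ by Lemma~\ref{history} and dominated
convergence. The sum of the relations \eqref{balance} then gives
$\kappa^{-1}\|N\|^2+a\|\psi_x\|^2\to0$, contrary to $\|z\|_\HH=1$.
Hence $\liminf|\lambda|>0$.

Let $\nu=\min\{\mu,-\mu'\}$. This weight is nonnegative and summable. It is
positive on a set of positive measure, because
$\int_0^\infty\mu\,(-\mu')\dd s=\mu(0)^2/2>0$. So the function
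$$
\theta(\tau)=\int_0^\infty\nu(s)|1-\e^{-\ii\tau s}|^2\dd s
=2\int_0^\infty\nu(s)(1-\cos\tau s)\dd s
$$
is continuous on $\R$ and positive for $\tau\neq0$. By the Riemann--Lebesgue
lemma, it has a positive limit as $|\tau|\to\infty$. It follows that
$\liminf\theta(\lambda)>0$. But
\begin{equation}
\label{key}
\theta(\lambda)\|\psi_x\|^2=\int_0^\infty\nu(s)\|\eta_x(s)-r_x(s)\|^2\dd s
\leq2\Gamma(\eta)+2\|r\|_\M^2\to0.
\end{equation}
Thus $\psi_x\to0$. In turn, $\eta\to0$ by Lemma~\ref{history}, $B\to0$ by
\eqref{mean}, and $v\to0$ by \eqref{balance}.
\end{proof}

\begin{lemma}
\label{shear}
We have $N\to0$ in $L^2$.
\end{lemma}

\begin{proof}
Inserting \eqref{disp} and \eqref{hist} in the definitions of $N$ and $B$,
we obtain, in $L^2$,
$$
\ii\lambda N\approx\kappa u_x+\kappa v,\qquad
\ii\lambda B\approx(a+m)v_x+\int_0^\infty\mu(s)(T\eta)_x(s)\dd s.
$$
Here $v\to0$ by Lemma~\ref{bending}, and the integral tends to $0$ by
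Lemma~\ref{parts} and \eqref{gamma}. Hence
\begin{equation}
\label{rates}
\kappa u_x\approx\ii\lambda N,\qquad bv_x\approx\ii\lambda B
\qquad\text{in }L^2.
\end{equation}
Consider the absolutely continuous functions of $x$
$$
E=|N|^2+\kappa\rho_1|u|^2,\qquad
W=B\overline N+\kappa\rho_2\,v\overline u.
$$
The first is bounded in $L^1$, and the second tends to $0$ in $L^1$ by
Lemma~\ref{bending}. We differentiate them using \eqref{motion} and
\eqref{rates}. Each error is multiplied by a sequence bounded in $L^2$, so
that, in $L^1$,
\begin{align*}
E_x&\approx2\re\big[\ii\lambda\rho_1(u\overline N+N\overline u)\big]=0,\\
W_x&\approx(\ii\lambda\rho_2v+N)\overline N-\ii\lambda\rho_1B\overline u
+\ii\lambda\frac{\kappa\rho_2}{b}B\overline u
-\ii\lambda\rho_2v\overline N=|N|^2,
\end{align*}
where the last equality is \eqref{speeds}. The first relation gives
$$
\|N\|_{L^\infty}^2\leq\|E\|_{L^\infty}
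\leq\ell^{-1}\|E\|_{L^1}+\|E_x\|_{L^1}\leq c,
$$
with $c$ independent of $n$. The second gives, for each fixed real
$\chi\in C_c^1(0,\ell)$,
$$
\int_0^\ell\chi|N|^2\dd x\approx-\int_0^\ell\chi'\,W\dd x\to0.
$$
Therefore $\limsup\|N\|^2\leq c\|1-\chi\|_{L^1}$, and the right-hand side
can be made arbitrarily small by the choice of $\chi$.
\end{proof}

Lemma~\ref{shear} and \eqref{balance} yield $u\to0$ in $L^2$. Together with
Lemmas~\ref{bending} and~\ref{shear}, this shows that $\|z\|_\HH\to0$, which
contradicts $\|z\|_\HH=1$.
\qed

\begin{remark}
The boundary conditions were used only for the Poincar\'e inequality and for
the integrations by parts in \eqref{diss} and \eqref{balance}. The latter
remain valid if $N$ vanishes at the endpoints in place of $\varphi$, or $B$
in place of $\psi$. The same proof therefore covers the mixed
Dirichlet/Neumann conditions mentioned in \cite{CDP}, in the usual spaces of
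zero-mean functions.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AJMM1}
M.S. Alves, M.A. Jorge Silva, T.F. Ma and J.E. Mu\~noz Rivera,
\emph{Invariance of decay rate with respect to boundary conditions in
thermoelastic Timoshenko systems},
Z.\ Angew.\ Math.\ Phys.\ \textbf{67} (2016), Art.~70.

\bibitem{AJMM2}
M.S. Alves, M.A. Jorge Silva, T.F. Ma and J.E. Mu\~noz Rivera,
\emph{Non-homogeneous thermoelastic Timoshenko systems},
Bull.\ Braz.\ Math.\ Soc.\ (N.S.) \textbf{48} (2017), 461--484.

\bibitem{CP}
V.V. Chepyzhov and V. Pata,
\emph{Some remarks on stability of semigroups arising from linear
viscoelasticity},
Asymptot.\ Anal.\ \textbf{46} (2006), 251--273.

\bibitem{CDP}
M. Conti, F. Dell'Oro and V. Pata,
\emph{Timoshenko systems with fading memory},
arXiv:1309.4605 (2013).

\bibitem{DAF}
C.M. Dafermos,
\emph{Asymptotic stability in viscoelasticity},
Arch.\ Rational Mech.\ Anal.\ \textbf{37} (1970), 297--308.

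\bibitem{DJP}
F. Dell'Oro, M.A. Jorge Silva and S.B. Pinheiro,
\emph{Exponential stability of Timoshenko-Gurtin-Pipkin systems with full
thermal coupling},
Discrete Contin.\ Dyn.\ Syst.\ Ser.~S \textbf{15} (2022), no.~8;
arXiv:2111.03494.

\bibitem{GAG}
L. Gagnon,
\emph{Note on the exponential stability of the viscoelastic wave equation},
arXiv:2610.06281 (2026).

\bibitem{GNP}
C. Giorgi, M.G. Naso and V. Pata,
\emph{Exponential stability in linear heat conduction with memory:
a semigroup approach},
Commun.\ Appl.\ Anal.\ \textbf{5} (2001), 121--134.

\bibitem{GP}
M. Grasselli and V. Pata,
\emph{Uniform attractors of nonautonomous systems with memory},
in: Evolution Equations, Semigroups and Functional Analysis,
Progr.\ Nonlinear Differential Equations Appl.\ \textbf{50},
Birkh\"auser, 2002, 155--178.

\bibitem{MRFS}
J.E. Mu\~noz Rivera and H.D. Fern\'andez Sare,
\emph{Stability of Timoshenko systems with past history},
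J.\ Math.\ Anal.\ Appl.\ \textbf{339} (2008), 482--502.

\bibitem{PAT}
V. Pata,
\emph{Exponential stability in linear viscoelasticity with almost flat
memory kernels},
Commun.\ Pure Appl.\ Anal.\ \textbf{9} (2010), 721--730.

\bibitem{PRU}
J. Pr\"uss,
\emph{On the spectrum of $C_0$-semigroups},
Trans.\ Amer.\ Math.\ Soc.\ \textbf{284} (1984), 847--857.

\end{thebibliography}

\end{document}
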